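\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\cO}{{\cal O}}
\newcommand{\ep}{\epsilon}
\newcommand{\sla}[1]{#1\hspace{-0.5em}/}
\begin{document}

\title{\bf Anomaly Bounds on the Coupling $L_9$\\ and on the Rho Meson Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the chiral coupling $L_9$, which fixes the slope of the pion vector form
factor, without truncating the tower of resonances. In the chiral and large--$N_C$
limits, a forward dispersion relation for a right-handed current of definite
helicity expresses $L_9-N_C/(48\pi^2)$ as a sum of squares. Under the usual
assumptions of analyticity and Regge behaviour this proves $L_9\ge N_C/(48\pi^2)$,
or $\bra r^2\ket_\pi\ge N_C/(4\pi^2f^2)$. The constant is the coefficient of the
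chiral anomaly, and it is attained by a constituent quark loop. For $N_C=3$ it equals
$6.33\cdot10^{-3}$, which is 90\% of the value fitted to the $\rho(770)$ line shape.
A coupled-channel analysis gives two stronger inequalities involving $L_2$, from
which we obtain constraints on the mass and width of the $\rho$. Finally, we extend
the sum rule to finite $N_C$ and show how it reproduces the running of $L_9^r(\mu)$.
\end{abstract}

\section{Introduction}

At energies well below 1~GeV, Quantum Chromodynamics (QCD) is described by Chiral
Perturbation Theory ($\chi$PT)~\cite{GL}. Symmetry fixes the form of its lagrangian
but not the couplings. The exception is the Wess-Zumino-Witten (WZW)
term~\cite{WZW}, whose coefficient is
\be
\kappa\;\equiv\;\frac{N_C}{48\pi^2}\,.
\ee
The largest of the remaining $\cO(p^4)$ couplings is $L_9$. In the limit of many
colours~\cite{NC} it gives the slope of the vector form factor (VFF),
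${\cal F}(q^2)=1+2L_9\,q^2/f^2+\dots$, where $f$ is the pion decay constant.

In Resonance Chiral Theory (R$\chi$T)~\cite{RChT} this coupling is a sum over vector
mesons,
\be\label{eq:tower}
L_9\;=\;\sum_i\frac{F_{V_i}G_{V_i}}{2M_{V_i}^2}\,.
\ee
The terms have no definite sign, and in practice the sum is cut after one or two of
them. Sanz-Cillero and Pich~\cite{SP} resummed the two-pseudoscalar rescattering in
this framework. From $\tau$ decay data they extracted the $\rho(770)$ parameters and
$L_9^r(\mu_0)=(7.04\pm0.05\,{}^{+0.19}_{-0.27})\cdot10^{-3}$ at $\mu_0=770$~MeV.
They also found that a second multiplet adds an uncertainty comparable to the quoted
one. A later calculation at next-to-leading order in $1/N_C$, with the lightest
multiplets, gave $(7.9\pm0.4)\cdot10^{-3}$~\cite{PRS}. A two-loop $\chi$PT fit gives
$(5.93\pm0.43)\cdot10^{-3}$~\cite{BT}.

Positivity provides information which does not depend on a truncation. It has long
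been applied to $\pi\pi$ scattering~\cite{PT}, and is especially powerful at large
$N_C$~\cite{AR1,FPRS}. With external vector fields, it bounds the anomaly in terms of
$\cO(p^6)$ couplings such as the pion polarizabilities~\cite{AR2,MPS}. Two recent
works are the closest to ours. Cheung {\it et al.}~\cite{Multi} obtained
$L_2\ge\kappa/4$ from amplitudes with four, five and six pions, which do not contain
$L_9$. Albert, Kosva and Rastelli~\cite{AKR} bounded $|L_9|$ from above in terms of
the vector correlator. As for lower bounds, the Cabibbo-Radicati sum rule~\cite{CR}
implies $L_9\ge0$ when exotic states are absent. We are not aware of a stronger one.

In this paper we scatter chiral, flavour-changing currents off a Goldstone boson. The
coupling $L_9$ and the anomaly then contribute to the same forward amplitude, at the
same order, with a relative sign set by the helicity. In the chiral and large--$N_C$
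limits we prove
\begin{align}
L_9&\;\ge\;\kappa\,,\label{eq:I}\\
L_9^2&\;\ge\;\kappa^2+(L_9-4L_2)^2\,,\label{eq:II}\\
L_9-\kappa&\;\ge\;\tfrac12\,(4L_2-\kappa)\;\ge\;0\,.\label{eq:III}
\end{align}
The first two need only the standard dispersive assumptions for four-point
amplitudes. The third also needs the multiparticle assumption of Ref.~\cite{Multi},
whose result is its last inequality. The value $L_9=\kappa$ is known from constituent
quark models~\cite{radius,ERT}. The new statement is that it is a lower bound for any
spectrum of mesons. We do not perform a new fit of the $\rho$ pole.

The lagrangian and the assumptions are given in Section~2. Eq.~\eqref{eq:I} is
derived in Section~3, and Eqs.~\eqref{eq:II} and \eqref{eq:III} in Section~4.
Section~5 contains the consequences for the $\rho$ meson, Section~6 the sum rule at
finite $N_C$, and Section~7 our conclusions. Two tree-level calculations are placed in
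the Appendices.

\section{Chiral Theory at Large $N_C$}

We take massless quarks and write $U=e^{i\phi}$, with $\phi=\sqrt2\,\Phi/f$ and
$\Phi$ the usual matrix of Goldstone fields. The covariant derivative is
$D_\mu U=\partial_\mu U-ir_\mu U+iUl_\mu$. It will almost always suffice to keep the
right-handed source $r_\mu$. Then $D_\mu U\,U^\dagger=iw_\mu$, with
\be\label{eq:j}
w_\mu=j_\mu-r_\mu\,,\qquad
j_\mu=-i\,\partial_\mu U\,U^\dagger=\partial_\mu\phi+\tfrac i2[\phi,\partial_\mu\phi]
-\tfrac16[\phi,[\phi,\partial_\mu\phi]]+\dots
\ee
At large $N_C$ only single traces survive. Up to $\cO(p^4)$, and omitting terms
without Goldstone fields,
\be\label{eq:L}
{\cal L}=\frac{f^2}{4}\bra w_\mu w^\mu\ket+L_2\bra w_\mu w_\nu w^\mu w^\nu\ket
+\tilde L_3\bra w_\mu w^\mu w_\nu w^\nu\ket
-iL_9\bra F_R^{\mu\nu}w_\mu w_\nu\ket+{\cal L}_{\rm WZW}\,.
\ee
Here $\bra\dots\ket$ is the flavour trace and $F_R^{\mu\nu}$ is the field strength of
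$r_\mu$. In the $SU(3)$ basis of Ref.~\cite{GL}, $L_2=2L_1$ and
$\tilde L_3=L_3+2L_2$. The WZW functional~\cite{WZW,Pich} reduces at $l_\mu=0$ to
\begin{align}
{\cal L}_{\rm WZW}=\kappa\,\varepsilon^{\mu\nu\alpha\beta}\Big\bra\,&
j_\mu\,(r_\nu\,\partial_\alpha r_\beta+\partial_\nu r_\alpha\,r_\beta)
+i\,j_\mu j_\nu j_\alpha r_\beta
-\tfrac i2\,j_\mu r_\nu j_\alpha r_\beta-i\,j_\mu r_\nu r_\alpha r_\beta\nonumber\\
&+\tfrac15\,\phi\,\partial_\mu\phi\,\partial_\nu\phi\,\partial_\alpha\phi\,
\partial_\beta\phi+\cO(\phi^7)\Big\ket\,.\label{eq:WZW}
\end{align}
The relative coefficients are fixed by requiring the gauge variation to be
independent of $U$. The overall sign is a convention and will not matter.

Our target is a $K^+$. It is probed by a $\pi^-$ or by one of the currents
\be
J_R^\mu=\bar d_R\gamma^\mu u_R\,,\qquad J_L^\mu=\bar d_L\gamma^\mu u_L\,.
\ee
The direct channel has the flavour of $d\bar s$, while the crossed channel,
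$uu\bar d\bar s$, is exotic. In terms of elementary matrices, the incoming probe, the
incoming kaon, the outgoing kaon and the outgoing probe carry $E_{21}$, $E_{13}$,
$E_{31}$ and $E_{12}$. Only this cyclic order has a non-zero trace, so we number the
legs 1 to 4 accordingly. With all momenta $k_a$ incoming, Eq.~\eqref{eq:j} gives the
following components of $j$ for one, two and three consecutive legs:
\be\label{eq:rules}
j_{(a)}=-ik_a\,,\qquad j_{(ab)}=\tfrac12(k_b-k_a)\,,\qquad
j_{(abc)}=\tfrac i6(k_a-2k_b+k_c)\,.
\ee
Each Goldstone leg carries in addition a factor $\sqrt2/f$.

We make the assumptions customary in the large--$N_C$
bootstrap~\cite{AR1,FPRS,AR2,MPS}:
\begin{itemize}
\item[(A1)] The amplitudes have singularities only in non-exotic channels. These are
poles, due to the Goldstone bosons and to mesons $X$ with masses $M_X\ge M>0$. The
expansion at low energies is given by the tree graphs of $\chi$PT.
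\item[(A2)] The residues factorize on states of positive norm.
\item[(A3)] At fixed $t$, in some interval $-t_0<t\le0$, the amplitudes with
Goldstone bosons and transversely polarized currents grow more slowly than $s$. They
thus obey once-subtracted dispersion relations.
\end{itemize}
Assumption (A3) expresses that the leading meson trajectory has intercept
$\alpha(0)\simeq1/2<1$. For two currents it also excludes a fixed pole at $J=1$ in
the transverse amplitude. The same property underlies the Bjorken and
Gross-Llewellyn Smith sum rules~\cite{DIS}. The fixed pole required by current
algebra sits in the structure $p^\mu p^\nu$, which our polarizations remove.

\section{The Forward Amplitude}

Let the kaon have momentum $p$ and the current momentum $q$, both along the $z$ axis,
and put $\nu=2p\cdot q$. We choose a circular polarization $\ep$, so that
\be
\ep\cdot p=\ep\cdot q=\ep\cdot\ep=0\,,\qquad \ep\cdot\ep^*=-1\,.
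\ee
Write $[v_1,v_2,v_3,v_4]=\varepsilon^{\mu\nu\alpha\beta}
v_{1\mu}v_{2\nu}v_{3\alpha}v_{4\beta}$. Since $p$ is null and $\ep$ is an eigenvector
of the rotations about $z$, every vector $v$ satisfies
\be\label{eq:eta}
[p,q,v,\ep]\;=\;i\eta\,(p\cdot q)\,(v\cdot\ep)\,,\qquad\eta=\pm1\,.
\ee
The sign $\eta$ is reversed with the helicity. For $a,b\in\{R,L\}$ we define the
connected amplitudes
\be
T_{ba}=i\int d^4x\;e^{iqx}\,
\bra K^+(p)|\,T\,(\ep\cdot J_b)^\dagger(x)\;\ep\cdot J_a(0)\,|K^+(p)\ket\,.
\ee

\subsection{Low-Energy Expansion}

No graph with a Goldstone propagator contributes. The vertices coupling one source to
one or two Goldstone bosons are proportional to $\ep\cdot k$, with $k$ a combination
of $p$ and $q$, and there is no three-Goldstone vertex. In particular, the pion pole
of the axial current is absent, and we may take $q^2\to0$.

In the contact graphs every $j_\mu$ is proportional to $p_\mu$. Hence $j\cdot j$,
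$j\cdot r$ and $\varepsilon^{\mu\nu\alpha\beta}j_\mu r_\nu j_\alpha r_\beta$ vanish.
This removes the $f^2$, $L_2$ and $\tilde L_3$ terms, and leaves
\be
iL_9\,\bra j_\mu\,[r_\nu,\partial^\mu r^\nu]\ket
+\kappa\,\varepsilon^{\mu\nu\alpha\beta}
\bra j_\mu(r_\nu\partial_\alpha r_\beta+\partial_\nu r_\alpha r_\beta)\ket\,.
\ee
Both kaons come from $j$, which by Eq.~\eqref{eq:rules} is replaced by $-2p/f^2$. The
first source in the trace is $\ep^*e^{iqx}$ and the second is $\ep\,e^{-iqx}$. The two
terms give
\be
2L_9\,(\ep^*\cdot\ep)\,(j\cdot q)=\frac{2\nu}{f^2}\,L_9\,,\qquad
2i\kappa\,[j,q,\ep^*,\ep]=-\frac{2\nu}{f^2}\,\eta\kappa\,.
\ee
Operators of higher order add only terms of order $\nu^2$ or $\nu q^2$. Parity
exchanges $R$ with $L$ and reverses $\eta$. At $q^2=0$, where $\nu=s$, we therefore
have
\be\label{eq:TRR}
T_{RR}=\frac{2s}{f^2}\,(L_9-\eta\kappa)+\cO(s^2)\,,\qquad
T_{LL}=\frac{2s}{f^2}\,(L_9+\eta\kappa)+\cO(s^2)\,.
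\ee

The mixed amplitude has no linear term,
\be\label{eq:TLR}
\partial_sT_{LR}\big|_{s=0}=0\,.
\ee
To see this, note that the $U$-dependent part of the action, WZW term included, is
invariant under constant chiral rotations. A term bilinear in the two sources thus
has the form $\bra r\,Y\,l\,Z\ket$, possibly with derivatives on $r$ and $l$, where
$Y$ transforms like $U$ and $Z$ like $U^\dagger$. The two kaons are adjacent, so they
come from the same factor. Each power of $p$ gives a power of $\nu$, so a linear term
requires exactly one derivative in that factor. The factor is then
$\pm\partial_\mu U$ or $\pm\partial_\mu U^\dagger$. It vanishes because the two kaons
carry zero total momentum.

\subsection{Sum Rule}

By (A1), the forward amplitudes are singular only at $s=M_X^2$. By (A2), their
absorptive parts are
\be
{\rm Abs}\,T_{ba}=\pi\sum_X\delta(s-M_X^2)\,
\bra X|\ep\cdot J_b|K^+\ket^*\,\bra X|\ep\cdot J_a|K^+\ket\,.
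\ee
By (A3), the slope at the origin is $\pi^{-1}\int ds\,{\rm Abs}\,T_{ba}/s^2$.
Comparison with Eq.~\eqref{eq:TRR} gives
\be\label{eq:SR}
\boxed{\;L_9-\eta\,\frac{N_C}{48\pi^2}\;=\;\frac{f^2}{2}\sum_X
\frac{|\bra X|\ep\cdot J_R|K^+\ket|^2}{M_X^4}\;}
\ee
where the sum runs over mesons of all spins and parities.

The average over the two helicities is the large--$N_C$ form of the Cabibbo-Radicati
sum rule~\cite{CR}. The difference is a sum rule for the vector-axial interference,
whose value is fixed by the anomaly. The right-hand side is non-negative for each
helicity separately. Choosing $\eta=+1$, we obtain Eq.~\eqref{eq:I}:
\be\label{eq:main}
L_9\;\ge\;\frac{N_C}{48\pi^2}\,,\qquad
\bra r^2\ket_\pi=\frac{12L_9}{f^2}\;\ge\;\frac{N_C}{4\pi^2f^2}\,.
\ee
Equality holds if and only if no meson is excited by the current with that helicity.
We keep $\eta=+1$ from now on.

The argument applies equally to a continuous spectrum above a gap. In that class the
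constant cannot be improved. We show in Appendix~B that, for a loop of massive
constituent quarks, the absorptive part vanishes identically for one helicity. The
other helicity gives exactly $2\kappa$ in Eq.~\eqref{eq:SR}, which also checks the
normalization. The same model has $L_9=4L_2=\kappa$~\cite{ERT}, and so saturates
Eqs.~\eqref{eq:II} and \eqref{eq:III} as well.

\section{Coupled Channels}

It is convenient to regard the couplings to the mesons $X$ as components of a vector,
with scalar product $(u,v)=\sum_Xu_X^*v_X$. Defining
$(e_a)_X=\bra X|\ep\cdot J_a|K^+\ket/M_X^2$, Eqs.~\eqref{eq:TRR} and \eqref{eq:TLR}
become
\be\label{eq:ee}
\|e_R\|^2=\frac{2(L_9-\kappa)}{f^2}\,,\qquad
\|e_L\|^2=\frac{2(L_9+\kappa)}{f^2}\,,\qquad (e_L,e_R)=0\,.
\ee
Any further channel which produces the same mesons restricts these vectors. We use
the abbreviation $y\equiv4L_2$.

\subsection{Two Goldstone Bosons}

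The lagrangian \eqref{eq:L} gives for elastic $\pi^-K^+$ scattering
\be\label{eq:Tpp}
T_{\pi\pi}=\frac{s+t}{2f^2}+\frac{4L_2(s+t)^2+2\tilde L_3(s^2+t^2)}{f^4}+\dots
\ee
The transition from a current at $q^2=0$ to $\pi^-(k)K^+(p')$ has the form
\be
\bra\pi^-K^+|\ep\cdot J_a|K^+\ket=(\ep\cdot k)\,B_a(s,t)\,.
\ee
Indeed, the matrix element of $J_a^\mu$ is a combination of $k^\mu$, $p'^\mu$,
$q^\mu$ and $\varepsilon^{\mu\nu\alpha\beta}p_\nu q_\alpha k_\beta$. Using
$\ep\cdot p'=-\ep\cdot k$ and Eq.~\eqref{eq:eta}, $B_a$ is a combination of invariant
amplitudes with polynomial coefficients, and has no kinematical singularities. Since
$|\ep\cdot k|^2=tu/(2s)$ tends to a constant at fixed $t$, (A3) applies to $B_a$. In
Appendix~A we find
\be\label{eq:B}
\partial_sB_R(0,0)=\frac{i\sqrt2}{f^3}\,(y-\kappa)\,,\qquad
\partial_sB_L(0,0)=-\frac{i\sqrt2}{f^3}\,(y+\kappa)\,.
\ee

Let $g_X$ be the coupling of a meson of spin $J$ to $\pi^-K^+$, normalized by
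${\rm Abs}\,T_{\pi\pi}=\pi\sum_X\delta(s-M_X^2)|g_X|^2P_J(\cos\theta)$. In the
transition amplitude the angular function is
$d^J_{10}=-\sin\theta\,P_J'(\cos\theta)/\sqrt{J(J+1)}$, while
$|\ep\cdot k|=\sqrt{s/8}\,\sin\theta$. With $z_X=1+2t/M_X^2$, and up to a constant
phase in the second line, the dispersion relations read
\begin{align}
\partial_sT_{\pi\pi}(0,t)&=\sum_X\frac{|g_X|^2}{M_X^4}\,P_J(z_X)\,,\label{eq:D1}\\
\partial_sB_a(0,t)&=\sum_{X,\,J\ge1}\tau_X^*\,(e_a)_X\,\frac{P_J'(z_X)}{P_J'(1)}\,,
\qquad\tau_X\equiv\frac{\sqrt{2J(J+1)}\;g_X}{M_X^3}\,.\label{eq:D2}
\end{align}

Now take $t\to0^-$. For $-M^2\le t<0$ the quotients $[1-P_J(z_X)]/(-t)$ are
non-negative, and they tend to $J(J+1)/M_X^2$. Fatou's lemma, applied to
Eq.~\eqref{eq:D1}, gives
\be
\|\tau\|^2\;\le\;2\,\partial_s\partial_tT_{\pi\pi}(0,0)=\frac{4y}{f^4}\,.
\ee
Thus $\sum_X|\tau_X||(e_a)_X|$ is finite. Since $|P_J'(z_X)|\le P_J'(1)$, the limit
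can be taken term by term in Eq.~\eqref{eq:D2}. Hence
$|(\tau,e_R)|=\sqrt2\,|y-\kappa|/f^3$ and $|(\tau,e_L)|=\sqrt2\,|y+\kappa|/f^3$.

If $L_9=\kappa$, then $e_R=0$ and $y=\kappa$, so Eq.~\eqref{eq:II} holds. Otherwise,
Bessel's inequality for the orthogonal vectors $e_R$ and $e_L$ gives
\be
4y\;\ge\;\frac{(y-\kappa)^2}{L_9-\kappa}+\frac{(y+\kappa)^2}{L_9+\kappa}\,.
\ee
After multiplication by $L_9^2-\kappa^2$ this becomes
$2L_9\,(2yL_9-y^2-\kappa^2)\ge0$, which is Eq.~\eqref{eq:II}. In particular $L_2>0$,
and the result can be written as
\be\label{eq:II2}
L_9\;\ge\;\kappa+\frac{(4L_2-\kappa)^2}{8L_2}\,.
\ee

\subsection{Three Goldstone Bosons}

We now add a three-particle channel, using the complex kinematics introduced in
Ref.~\cite{Multi}. Flavour-ordered amplitudes do not depend on the number of
flavours, so a single ordering can again be isolated. Take $p$ and $q$ null and
proportional to $\sqrt s$, and consider the incoming clusters
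\be\label{eq:clusters}
(q+a\ep,\;p-a\ep)\,,\qquad\big(q+c\ep,\;(b-c)\ep,\;p-b\ep\big)\,.
\ee
All these momenta are null, and each cluster has total momentum $p+q$. An outgoing
cluster has the complex conjugate momenta in the reverse order. In an amplitude
joining two clusters, all planar invariants other than $s$ depend only on the
parameters $a$, $b$, $c$ and their conjugates. We assume:
\begin{itemize}
\item[(A4)] These amplitudes obey once-subtracted dispersion relations in $s$. The
sum rules for their slopes can be expanded term by term in the parameters.
\end{itemize}
For Goldstone bosons this is the assumption of Ref.~\cite{Multi}. We also need it for
the five-point amplitude in which the first leg is the current $\ep\cdot J_R$.

Divide the amplitude for a cluster to produce $X$ by $M_X^2$. For two Goldstone
bosons, its derivative with respect to $a$ at the origin is $\tau_X$, which fixes the
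phase left open above. For three, call $\omega_X$ the derivative with respect to $b$.
By (A2) and (A4), the corresponding coefficients of the slopes are scalar products:
\begin{gather}
(\tau,e_R)=-\frac{i\sqrt2}{f^3}\,(y-\kappa)\,,\qquad
(\omega,e_R)=\frac{y-\kappa}{f^4}\,,\qquad
(\omega,\tau)=-\frac{2\sqrt2\,i\kappa}{f^5}\,,\label{eq:off}\\
\|\tau\|^2=\frac{4y}{f^4}\,,\qquad\|\omega\|^2=\frac{2y}{f^6}\,.\label{eq:diag}
\end{gather}
The entries \eqref{eq:off} are computed in Appendix~A. The norm of $\tau$ follows
from Eq.~\eqref{eq:Tpp} with $t=2|a|^2$. The norm of $\omega$ is taken from Eq.~(21)
of Ref.~\cite{Multi}, where the slope of the six-point amplitude is
$4L_2|b_1-b_2|^2/f^6$ at lowest order. Our $L_2$ is called $L_4$ there, and
$|b_1-b_2|^2=2|b-c|^2$.

Define
\be
E=\frac{f}{\sqrt2}\,e_R\,,\qquad
\Theta=\tfrac12\big(-if^2\tau+\sqrt2f^3\omega\big)\,.
\ee
Eqs.~\eqref{eq:ee}, \eqref{eq:off} and \eqref{eq:diag} give
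\be
\|E\|^2=L_9-\kappa\,,\qquad(\Theta,E)=y-\kappa\,,\qquad\|\Theta\|^2=2(y-\kappa)\,.
\ee
The positivity of $\|\Theta\|^2$ is the bound of Ref.~\cite{Multi}. The new
information is
\be
\big\|E-\tfrac12\Theta\big\|^2\;=\;L_9-\kappa-\tfrac12(y-\kappa)\;\ge\;0\,,
\ee
which completes the proof of Eq.~\eqref{eq:III}. For $y>\kappa$ it is strictly
stronger than Eq.~\eqref{eq:II2}.

\section{Phenomenology}

The inequalities hold at $N_C\to\infty$. When we insert numbers for $N_C=3$ they are
subject to $1/N_C$ and quark-mass corrections. We use $f=92.4$~MeV.

\subsection{The Coupling $L_9$}

For three colours, Eq.~\eqref{eq:main} reads
\be
L_9\ge6.33\cdot10^{-3}\,,\qquad\bra r^2\ket_\pi\ge0.347\ {\rm fm}^2\,.
\ee
The first number contains no hadronic input, and it amounts to 90\% of the value
fitted in Ref.~\cite{SP}. The second is to be compared with the measured
$0.429(4)$~fm$^2$~\cite{CHS}. A leading-order statement does not fix the
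renormalization scale. A factor of two in $\mu$ changes $L_9^r(\mu)$ by
$1.1\cdot10^{-3}$, so the lower value of Ref.~\cite{BT} is not in conflict with the
bound.

A statement free of this ambiguity follows from the lattice result at large $N_C$,
$f/(M_\rho\sqrt{N_C})=0.0713(34)$~\cite{lattice}, as quoted in Ref.~\cite{AKR}:
\be
M_\rho^2\,\bra r^2\ket_\pi\;\ge\;5.0\pm0.5\,.
\ee
Vector-meson dominance gives 6. This is a lower limit for the quantity which
Ref.~\cite{AKR} bounds from above, and it can be tested in lattice simulations.

\subsection{Large--$N_C$ Relations for the $\rho$}

Let us define
\be
M_*^2\equiv\frac{f^2}{2\kappa}=\frac{24\pi^2f^2}{N_C}\simeq(821\ {\rm MeV})^2\,,
\qquad S_n\equiv\sum_{i\le n}\frac{F_{V_i}G_{V_i}}{f^2}\,,
\ee
with the resonances ordered by mass. Summation by parts writes each partial sum of
Eq.~\eqref{eq:tower} as a combination of the $S_n$ with non-negative weights, which
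add up to $f^2/(2M_\rho^2)$. Eq.~\eqref{eq:I} then implies, for an arbitrary tower,
\be\label{eq:mass}
M_\rho^2\;\le\;M_*^2\;\sup_nS_n\,.
\ee
The short-distance condition on the VFF is $S_n\to1$~\cite{RChT}. If all residues are
positive, it follows that $M_\rho\le M_*$. A heavier $\rho$ requires negative
residues further up the tower. The equality $M_\rho=M_*$ has been obtained in
models~\cite{models}. It appears here as the limit of the allowed range.

The coupling of the $\rho$ to pions is also restricted. The dispersion relations for
$\pi\pi$ scattering express $L_2$ as a sum of positive terms over the mesons of odd
spin (Eqs.~(13) and (15) of Ref.~\cite{FPRS}). The term of the $\rho$ is
$G_{V_1}^2/(4M_\rho^2)$. Eq.~\eqref{eq:III} then bounds its width in the chiral limit
by the slope of the VFF:
\be
G_{V_1}^2\le(2L_9-\kappa)\,M_\rho^2\,,\qquad
\Gamma_\rho=\frac{G_{V_1}^2M_\rho^3}{48\pi f^4}\le
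\frac{(2L_9-\kappa)\,M_\rho^5}{48\pi f^4}\,.
\ee
With $L_9=7.04\cdot10^{-3}$ and $M_\rho=776$~MeV one gets $G_{V_1}\le0.74\,f$, close
to the fitted $0.695\,f$~\cite{SP}. For the same $L_9$, Eq.~\eqref{eq:II} gives
$0.99\le10^3L_2\le2.53$, and Eq.~\eqref{eq:III} narrows this to
$1.58\le10^3L_2\le1.94$.

Finally, suppose that one multiplet saturates both couplings, so that
$L_9=f^2/(2M_V^2)$ and $L_2=G_V^2/(4M_V^2)$. Eq.~\eqref{eq:III} becomes
\be
\left|\frac{2G_V^2}{f^2}-1\right|\;\le\;1-\frac{M_V^2}{M_*^2}\,.
\ee
The lower limit on $G_V$ comes from Ref.~\cite{Multi}, and the upper one is new. For
$M_V=776$~MeV the right-hand side is $0.11$. In this approximation, the KSRF relation
$G_V^2=f^2/2$~\cite{KSRF} is enforced to that accuracy by the proximity of $M_V$ to
$M_*$.

\section{Corrections at Finite $N_C$}

At finite $N_C$ the Goldstone loops produce cuts, and the exotic channel opens. We
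take three massless flavours and $q^2=-Q^2<0$. Then $T_{RR}$ is analytic for
$|\nu|<Q^2$. Let $W\ge0$ and $\overline W\ge0$ be its absorptive parts in the direct
and exotic channels. If the part odd in $\nu$ grows more slowly than $\nu$,
\be\label{eq:finite}
\partial_\nu T_{RR}\big|_{\nu=0}=\frac1\pi\int_{Q^2}^\infty\frac{d\nu}{\nu^2}\,
\big[W(\nu,Q^2)-\overline W(\nu,Q^2)\big]\,.
\ee

The one-loop term on the left can be obtained without new integrals. A left-handed
gauge transformation sets $U=1$ and $l_\mu=j_\mu$. The one-loop functional~\cite{GL}
is then that of massless adjoint scalars in the gauge field $v=(r+j)/2$, with a
potential bilinear in $w_\mu$ and $w^\mu$. Because $j\cdot j=j\cdot r=0$, the
potential contains only $r\cdot r$. This carries no momentum and leads to scaleless
integrals. Graphs with two insertions of $j$ contain two factors of $p$, and are
$\cO(\nu^2)$.

There remains one insertion of the constant field $j=-2p\,(E_{11}-E_{33})/f^2$. It
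acts on the $E_{21}$ component of $v$ as a shift $q\to q+p/f^2$, that is
$q^2\to q^2+\nu/f^2$. The transverse two-point function of $r$ is $-3q^2B_{22}$,
where the loop function of Ref.~\cite{SP} takes in the chiral limit the subtracted
form
\be
B_{22}^r=\frac{1}{192\pi^2}\left[\ln\frac{Q^2}{\mu^2}-\frac53\right].
\ee
The loop thus adds $-(3\nu/f^2)\,d(q^2B_{22}^r)/dq^2$ to $T_{RR}$. Up to terms of
order $Q^2$ times logarithms, Eq.~\eqref{eq:finite} becomes
\be\label{eq:SRfinite}
L_9^r(\mu)-\kappa+\frac{1}{128\pi^2}\left[\frac23-\ln\frac{Q^2}{\mu^2}\right]
=\frac{f^2}{2\pi}\int_{Q^2}^\infty\frac{d\nu}{\nu^2}\,\big[W-\overline W\big]\,.
\ee
The left-hand side is independent of $\mu$, since
$dL_9^r/d\ln\mu^2=-1/(128\pi^2)$. At this order it equals
$\frac12f^2\,d{\cal F}/dq^2-\kappa$.

Finite widths, the $K\bar K$ channel and multiparticle states all enter through the
positive function $W$. The only negative term is the exotic one, which is suppressed
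by $1/N_C$. We have no upper bound on it. For this reason, Eq.~\eqref{eq:SRfinite}
does not give a rigorous numerical inequality for $L_9^r(\mu_0)$ at $N_C=3$.

\section{Conclusions}

Resonance determinations of $L_9$ rely on keeping a few terms of a series whose signs
are unknown. We have replaced that series by the sum rule \eqref{eq:SR}, in which the
anomaly supplies $N_C/(48\pi^2)$ and every meson adds a non-negative amount. Under
(A1)--(A3), the large--$N_C$ pion cannot have a squared radius smaller than
$N_C/(4\pi^2f^2)$, whatever the spectrum. The constant is attained by the constituent
quark loop, and the phenomenological value of $L_9$ exceeds it by about 10\%.

The purely Goldstone channels strengthen the bound to Eqs.~\eqref{eq:II} and
\eqref{eq:III}. The latter, which needs (A4), joins it to the known bound on $L_2$ in
a single chain. These relations restrict the mass and width of the $\rho$, and the
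fitted parameters lie close to the boundary of the allowed region.

Our inequalities hold in the chiral limit and at leading order in $1/N_C$. They do
not reduce the errors of the fitted $\rho$ pole or of $L_9^r(\mu_0)$. To obtain a
numerical bound at $N_C=3$, one would have to control the exotic contribution to
Eq.~\eqref{eq:SRfinite} and the dependence on the quark masses.

\appendix
\numberwithin{equation}{section}
\section{Transition Amplitudes}

The terms of Eqs.~\eqref{eq:L} and \eqref{eq:WZW} linear in $r$ are
\begin{align}
&-\frac{f^2}{2}\bra r_\mu j^\mu\ket-4L_2\bra r_\mu j_\nu j^\mu j^\nu\ket
-2\tilde L_3\bra r_\mu\{j^\mu,j_\nu j^\nu\}\ket\nonumber\\
&+i\kappa\,\varepsilon^{\mu\nu\alpha\beta}\bra j_\mu j_\nu j_\alpha r_\beta\ket
-iL_9\bra F_R^{\mu\nu}j_\mu j_\nu\ket\,.\label{eq:lin}
\end{align}
Since $\partial_\mu j_\nu-\partial_\nu j_\mu=i[j_\mu,j_\nu]$, the last term equals
$L_9\bra\partial_\mu F_R^{\mu\nu}j_\nu\ket$ up to a total derivative. It vanishes for
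a transverse source with $q^2=0$.

\paragraph{One current and three Goldstone bosons.}
Here $k_1=q$, $k_2=p$, $k_3=-p'$ and $k_4=-k$, and only the contact graph
contributes. Put $x=\ep\cdot k_4=-\ep\cdot k_3$. Apart from the factor
$(\sqrt2/f)^3$, the first four terms of Eq.~\eqref{eq:lin} give
\be
-\tfrac i4f^2x\,,\qquad 2iL_2\,u\,x\,,\qquad -i\tilde L_3\,t\,x\,,\qquad
\kappa\,[p,q,k_4,\ep]=\tfrac i2\,\eta\kappa\,s\,x\,.
\ee
With $u=-s-t$, their sum is
\be\label{eq:3pi}
\bra\pi^-K^+|\ep\cdot J_R|K^+\ket=-\frac{i\sqrt2\,x}{f^3}
\left[\frac{f^2}{2}+(y-\eta\kappa)\,s+(y+2\tilde L_3)\,t\right].
\ee
For $J_L$, parity changes the overall sign and the sign of $\eta$. This proves
Eq.~\eqref{eq:B}. For the outgoing cluster $k_4=-q-\bar a\ep^*$ one has $x=\bar a$,
which gives $(\tau,e_R)$ in Eq.~\eqref{eq:off}.

\paragraph{One current and four Goldstone bosons.}
The momenta are $k_1=q+a\ep$, $k_2=p-a\ep$ and
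\be\label{eq:k345}
k_3=-p+\bar b\ep^*\,,\qquad k_4=-(\bar b-\bar c)\ep^*\,,\qquad
k_5=-q-\bar c\ep^*\,.
\ee
There are two exchange graphs. The one with the current absorbed on leg 2 vanishes,
because $\ep\cdot k_1=\ep\cdot k_2=0$. The one with the current absorbed on leg 5 is
proportional to $\ep\cdot k_5$. Its other factors depend only on $(k_1+k_5)^2$,
$(k_2+k_3)^2$ and $(k_3+k_4)^2$, so it is independent of $s$. The slope comes from
the contact terms alone, and in these we can set $a=0$.

The $f^2$ term is independent of $s$. In the cubic terms the four legs are
distributed over three consecutive factors $j'$, $j''$, $j'''$. The $\tilde L_3$ term
vanishes for each distribution. By Eq.~\eqref{eq:eta}, the $L_2$ and WZW terms
combine into
\be
-(y-\eta\kappa)\,(j'\cdot j''')\,(\ep\cdot j'')\,.
\ee
For the distributions $(23)(4)(5)$, $(2)(34)(5)$ and $(2)(3)(45)$,
Eq.~\eqref{eq:rules} gives respectively
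\be
\frac{(j'\cdot j''')(\ep\cdot j'')}{p\cdot q}=-\ep\cdot k_4\,,\qquad
\tfrac12\,\ep\cdot(k_4-k_3)\,,\qquad\tfrac12\,\ep\cdot k_3\,.
\ee
These add up to $-\frac12\,\ep\cdot k_4=-\frac12(\bar b-\bar c)$. Including the factor
$(\sqrt2/f)^4$, the slope is $(y-\eta\kappa)(\bar b-\bar c)/f^4$, which gives
$(\omega,e_R)$.

\paragraph{Five Goldstone bosons.}
For the same momenta, the last term of Eq.~\eqref{eq:WZW} gives
\be
\frac{4\sqrt2\,\kappa}{f^5}\,[k_2,k_3,k_4,k_5]
=-\frac{4\sqrt2\,\kappa}{f^5}\,a\,[p,q,k_4,\ep]
=-\frac{2\sqrt2\,i\eta\kappa}{f^5}\,s\,a\,(\bar b-\bar c)\,.
\ee
This gives $(\omega,\tau)$. Its modulus agrees with Ref.~\cite{Multi}.

\section{The Constituent Quark Loop}

Consider $N_C$ colours of quarks with the mass term
$-m\,(\bar q_RUq_L+{\rm h.c.})$, at one fermion loop. The amplitude $T_{RR}$ consists
of a box and a triangle graph. It grows only like a power of $\ln s$, and its only
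cut is $s\ge4m^2$.

To find the absorptive part, redefine $q_L\to U^\dagger q_L$. The kaon then couples
as a left-handed source $l_\mu=j_\mu$. The kaon-pole graph vanishes because
$\ep\cdot p=0$. In the quark-exchange graph the chiral projectors select the mass
term of the propagator. Up to a phase, the amplitude to produce
$d(k_1)\,\bar s(k_2)$ is
\be
{\cal A}=\frac{\sqrt2\,m}{f}\;
\frac{\bar u(k_1)\,\sla{\ep}\,\sla{p}\,P_L\,v(k_2)}{2\,p\cdot k_2}\,.
\ee
The spin sum of the squared spinor product is
\be
2\,(p\cdot k_2)\,{\rm tr}\big[\sla{k}_1\,\sla{\ep}\,P_R\,\sla{p}\,\sla{\ep}^*\big]
=4\,(p\cdot k_1)(p\cdot k_2)\,(1\pm1)\,.
\ee
It vanishes for one helicity at every energy and angle. For the other,
$\sum|{\cal A}|^2=4N_Cm^2\,(p\cdot k_1)/(f^2\,p\cdot k_2)$. With
$\beta=\sqrt{1-4m^2/s}$, the phase-space integral gives
\be
{\rm Im}\,T_{RR}=\frac{N_Cm^2}{4\pi f^2}\left[\ln\frac{1+\beta}{1-\beta}-\beta\right].
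\ee
Using $ds/s^2=\beta\,d\beta/(2m^2)$, we obtain
\be
\frac{f^2}{2\pi}\int_{4m^2}^\infty\frac{ds}{s^2}\,{\rm Im}\,T_{RR}
=\frac{N_C}{16\pi^2}\int_0^1d\beta\,\beta
\left[\ln\frac{1+\beta}{1-\beta}-\beta\right]=\frac{N_C}{24\pi^2}\,.
\ee
The two sum rules \eqref{eq:SR} thus read $L_9-\kappa=0$ and
$L_9+\kappa=N_C/(24\pi^2)$. They reproduce both the anomaly coefficient and the known
value of $L_9$ in this model~\cite{radius,ERT}.

\begin{thebibliography}{99}
\bibitem{GL} J.~Gasser and H.~Leutwyler, Ann.\ Phys.\ 158 (1984) 142;
Nucl.\ Phys.\ B250 (1985) 465.
\bibitem{WZW} J.~Wess and B.~Zumino, Phys.\ Lett.\ B37 (1971) 95;
E.~Witten, Nucl.\ Phys.\ B223 (1983) 422.
\bibitem{NC} G.~'t~Hooft, Nucl.\ Phys.\ B72 (1974) 461;
E.~Witten, Nucl.\ Phys.\ B160 (1979) 57.
\bibitem{RChT} G.~Ecker, J.~Gasser, A.~Pich and E.~de~Rafael, Nucl.\ Phys.\ B321
(1989) 311; G.~Ecker, J.~Gasser, H.~Leutwyler, A.~Pich and E.~de~Rafael,
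Phys.\ Lett.\ B223 (1989) 425.
\bibitem{SP} J.J.~Sanz-Cillero and A.~Pich, Eur.\ Phys.\ J.\ C27 (2003) 587.
\bibitem{PRS} A.~Pich, I.~Rosell and J.J.~Sanz-Cillero, JHEP 02 (2011) 109,
arXiv:1011.5771.
\bibitem{BT} J.~Bijnens and P.~Talavera, JHEP 03 (2002) 046.
\bibitem{PT} T.N.~Pham and T.N.~Truong, Phys.\ Rev.\ D31 (1985) 3027.
\bibitem{AR1} J.~Albert and L.~Rastelli, JHEP 08 (2022) 151, arXiv:2203.11950.
\bibitem{FPRS} C.~Fernandez, A.~Pomarol, F.~Riva and F.~Sciotti, JHEP 06 (2023) 094,
arXiv:2211.12488.
\bibitem{AR2} J.~Albert and L.~Rastelli, JHEP 09 (2024) 039, arXiv:2307.01246.
\bibitem{MPS} T.~Ma, A.~Pomarol and F.~Sciotti, JHEP 11 (2023) 176, arXiv:2307.04729.
\bibitem{Multi} C.~Cheung, J.~Jeong, P.~Ko, A.~Pomarol, G.N.~Remmen and F.~Sciotti,
{\it Multipositivity Constrains the Chiral Lagrangian}, arXiv:2605.21582.
\bibitem{AKR} J.~Albert, D.~Kosva and L.~Rastelli,
{\it Bootstrapping Pion Form Factors at Large $N$}, arXiv:2606.19420.
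\bibitem{CR} N.~Cabibbo and L.A.~Radicati, Phys.\ Lett.\ 19 (1966) 697.
\bibitem{radius} R.~Tarrach, Z.\ Phys.\ C2 (1979) 221;
S.B.~Gerasimov, Sov.\ J.\ Nucl.\ Phys.\ 29 (1979) 259.
\bibitem{ERT} D.~Espriu, E.~de~Rafael and J.~Taron, Nucl.\ Phys.\ B345 (1990) 22.
\bibitem{Pich} A.~Pich, Rep.\ Prog.\ Phys.\ 58 (1995) 563.
\bibitem{DIS} J.D.~Bjorken, Phys.\ Rev.\ 163 (1967) 1767;
D.J.~Gross and C.H.~Llewellyn Smith, Nucl.\ Phys.\ B14 (1969) 337.
\bibitem{CHS} G.~Colangelo, M.~Hoferichter and P.~Stoffer, JHEP 02 (2019) 006.
\bibitem{lattice} C.~Bonanno {\it et al.}, JHEP 12 (2025) 096, arXiv:2508.05446.
\bibitem{models} M.~Golterman and S.~Peris, Phys.\ Rev.\ D61 (2000) 034018;
E.~Ruiz Arriola and W.~Broniowski, Phys.\ Rev.\ D67 (2003) 074021.
\bibitem{KSRF} K.~Kawarabayashi and M.~Suzuki, Phys.\ Rev.\ Lett.\ 16 (1966) 255;
Riazuddin and Fayyazuddin, Phys.\ Rev.\ 147 (1966) 1071.
\end{thebibliography}

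\end{document}
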